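\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Analyticity of wave functions via rank-one recurrences]
{Analyticity of wave functions for quantum integrable particle systems
via rank-one recurrence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33C67; Secondary: 35Q40, 39A14, 81R12.}
\keywords{Calogero-Sutherland system, Toda chain, Harish-Chandra series,
Heckman-Opdam hypergeometric function, difference equations in the spectral variable}


\begin{abstract}
Van Diejen and Emsiz proved that the wave functions of the Toda chain with a
P\"oschl-Teller boundary term, and of the hyperbolic Calogero-Sutherland system in a
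Morse potential, are entire in the spectral variable. Their proof starts from Opdam's
theorem to the same effect for the $BC_n$ hypergeometric function. We prove all three
results together, for all complex couplings, from the Schr\"odinger equation and two
identities for hypergeometric series in one variable. No higher quantum integrals,
confluent limits or multivariate difference equations are needed. The dual difference
equations are recovered afterwards by the same method.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note concerns the eigenfunctions of three $n$-particle Schr\"odinger operators
$L^{\mathrm r}=\sum_j\partial^2/\partial x_j^2-P^{\mathrm r}(x)$, with couplings
$g=(g_S,g_M,g_L)\in\mathbb C^3$. In terms of the P\"oschl-Teller potential
\[
u_{a,b}(t):=\frac{a(a+2b-1)}{4\sinh^2(t/2)}+\frac{b(b-1)}{\sinh^2 t},
\]
they are the hyperoctahedral Calogero-Sutherland system
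\begin{equation}\label{Pbc}
P^{\mathrm{bc}}=\sum_{j}u_{g_S,g_L}(x_j)
+\sum_{j<k}\left(\frac{\frac12 g_M(g_M-1)}{\sinh^2\frac12(x_j+x_k)}
+\frac{\frac12 g_M(g_M-1)}{\sinh^2\frac12(x_j-x_k)}\right),
\end{equation}
the Toda chain with a P\"oschl-Teller boundary term
\begin{equation}\label{Pt}
P^{\mathrm t}=2\sum_{j<n}e^{-x_j+x_{j+1}}+2e^{-x_{n-1}-x_n}+u_{g_S,g_L}(x_n)
\end{equation}
(the exponentials are absent if $n=1$), and the Calogero-Sutherland system in a Morse
potential
\begin{equation}\label{Pcs}
P^{\mathrm{cs}}=\sum_j\Bigl(g_Se^{-x_j}+\tfrac14e^{-2x_j}\Bigr)
+\sum_{j<k}\frac{\frac12 g_M(g_M-1)}{\sinh^2\frac12(x_j-x_k)}.
\end{equation}
In each case one forms a wave function $\Phi^{\mathrm r}_\xi(x;g)$ by summing a
normalized Harish-Chandra series over the signed permutations of the spectral variable
$\xi$. In general the summands have infinitely many poles in $\xi$. The main theorem of
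van Diejen and Emsiz \cite[Thm.~4]{DE23} says that the sum has none.

For $\mathrm r=\mathrm{bc}$ this is a theorem of Opdam \cite[Thm.~2.8]{O88}, obtained
within the theory of the full commuting system of hypergeometric differential equations
\cite{HO87,HS94,O00}. The proof in \cite{DE23} follows the scheme of \cite{DE19} and has
three layers. First it takes over, for $\mathrm r=\mathrm{bc}$, Opdam's description of the
poles of the Harish-Chandra series and the dual difference equations of \cite{DE15}.
The latter rest on Opdam's theorem, on the Pieri formulas for the $BC_n$ Jacobi
polynomials, and on growth estimates from \cite{O95}. Next, both inputs are carried to
the other two models by confluent limits in the manner of Oshima and Shimeno \cite{OS10}.
Finally, the residues of the wave function are computed from the difference equations
in eight cases. As its authors point out, this argument does not give an independent
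proof for $\mathrm r=\mathrm{bc}$.

For some neighboring models one can use integral representations instead; see
\cite{HR15} for the Calogero-Sutherland system of type $A$, and \cite{BDK26} for the Toda
chain with a Morse boundary term. Neither covers \eqref{Pbc}--\eqref{Pcs} at general
couplings. The Laplace representation of the hypergeometric function in \cite{MS26} is
for nonnegative couplings, and the proof given there uses analyticity in $\xi$.

We give a direct proof, which is the same for the three models and uses none of these
results. The idea is to expand the Harish-Chandra series in the eigenfunctions of the
one-dimensional problem attached to a simple root $\alpha$. By a classical three-term
recurrence, the rest of the potential acts on these eigenfunctions in a way that is
symmetric under the reflection $s_\alpha$. Hence the residue on the polar hyperplane
labeled by a lattice vector $\mu$ is determined by the residue on the one labeled by
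$s_\alpha\mu$. Repeated reflections lead either to a vector that carries no pole, or to
a multiple of a simple root, where the cancellation is a computation in one variable.

Several ingredients are borrowed. The convergence estimate is the usual one
\cite[Ch.~IV, Lem.~5.3]{H00}, \cite[Lem.~2.1]{O88}. The observation that a residue of the
Harish-Chandra series is again a series solution belongs to the Heckman-Opdam theory
\cite{O88,HS94,O00} (see also \cite{IS17}), where reduction to rank one is used to compute
monodromy \cite{HO87}. Expanding around a solvable part of the potential is the
distorted-wave method of scattering theory \cite{GG53}. Playing one quadratic operator
against the simple reflections is familiar from the proof of the Weyl-Kac character
formula \cite[Ch.~10]{K90}. Conditions on shifted root hyperplanes, akin to
Proposition~\ref{poles:prp} below, underlie Chalykh's approach to bispectrality
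\cite{C00}. What appears to be new is the symmetry in Lemma~\ref{sym:lem} and its use in
computing the residues.

Section~\ref{sec2} defines the wave function, Section~\ref{sec3} sets up the rank-one
expansion, and Section~\ref{sec4} proves the analyticity. The two one-variable identities
are verified in Appendix~\ref{appA}, which completes the proof. Section~\ref{sec5} and
Appendix~\ref{appB} are a supplement: they derive the other theorem of \cite{DE23}, the
dual difference equations, from the same symmetry.

\section{Harish-Chandra series and $n$-particle wave function}\label{sec2}

We fix $\mathrm r\in\{\mathrm{bc},\mathrm t,\mathrm{cs}\}$ and mostly omit $\mathrm r$ and
$g$ from the notation. The position $x$ ranges over
\begin{gather*}
\mathbb A^{\mathrm{bc}}=\{x\in\mathbb R^n\mid x_1>\dots>x_n>0\},\\
\mathbb A^{\mathrm t}=\{x\in\mathbb R^n\mid x_n>0\},\qquad
\mathbb A^{\mathrm{cs}}=\{x\in\mathbb R^n\mid x_1>\dots>x_n\}.
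\end{gather*}
Let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $\mathbb C^n$, let
$e_1,\dots,e_n$ be the standard basis, and write $e^\lambda$ for the function
$x\mapsto e^{\langle\lambda,x\rangle}$. By \emph{roots} we mean the vectors $\pm e_j$ and
$\pm e_j\pm e_k$ ($j<k$). The \emph{simple} roots are $e_1-e_2,\dots,e_{n-1}-e_n,e_n$. We
write $\nu\ge\nu'$ if $\nu-\nu'$ is a nonnegative integral combination of simple roots.
The orthogonal reflection in $\mu^\perp$ is denoted by $s_\mu$. The simple reflections
$s_\alpha$ generate the group $W$ of signed permutations, and $s_\alpha$ permutes the
positive roots other than $\alpha$.

The series $\sinh^{-2}t=4\sum_{l\ge1}le^{-2lt}$ gives an expansion
$P=\sum_{\kappa>0}P_\kappa e^{-\kappa}$. It converges absolutely on $\mathbb A$, and its
coefficients are polynomial in $g$. Put
\[
d_\nu(\xi):=\langle\nu-2\xi,\nu\rangle
=\langle\xi-\nu,\xi-\nu\rangle-\langle\xi,\xi\rangle .
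\]
The \emph{Harish-Chandra series} is the formal solution
$\phi_\xi=\sum_{\nu\ge0}a_\nu(\xi)e^{\xi-\nu}$ of
$L\phi_\xi=\langle\xi,\xi\rangle\phi_\xi$ with $a_0=1$. Equivalently,
\begin{equation}\label{rec}
d_\nu(\xi)\,a_\nu(\xi)=\sum_{0<\kappa\le\nu}P_\kappa\,a_{\nu-\kappa}(\xi)\qquad(\nu>0).
\end{equation}
As in \cite{DE23}, the \emph{wave function} is
\begin{subequations}
\begin{gather}
\Phi_\xi:=\sum_{\mathrm w\in W}\psi_{\mathrm w\xi},\qquad
\psi_\xi:=C(\xi)\phi_\xi,\label{Phi}\\
C(\xi):=\prod_jc_w(\xi_j)\prod_{j<k}c_v(\xi_j+\xi_k)\,c_v(\xi_j-\xi_k),\label{C}
\end{gather}
\end{subequations}
where
\[
c_v(z)=\begin{cases}\frac{\Gamma(z)}{\Gamma(g_M+z)}&(\mathrm{bc},\mathrm{cs}),\\[1ex]
\Gamma(z)&(\mathrm t),\end{cases}
\qquad
c_w(z)=\begin{cases}
\frac{\Gamma(2z)\Gamma(\frac12g_S+z)}{\Gamma(g_S+2z)\Gamma(\frac12g_S+g_L+z)}
&(\mathrm{bc},\mathrm t),\\[1ex]
\frac{\Gamma(2z)}{\Gamma(\frac12+g_S+z)}&(\mathrm{cs}).\end{cases}
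\]

\begin{proposition}[Convergence]\label{conv:prp}
Each point $(\xi,x,g)\in\mathbb C^n\times\mathbb A\times\mathbb C^3$ has a complex
neighborhood on which, for a suitable finite product $\Pi$ of distinct factors $d_\mu$
with $\mu>0$, the series $\Pi(\xi)\phi_\xi$ has holomorphic terms and converges absolutely
and uniformly.
\end{proposition}

\begin{proof}
Let $\Omega$ be a bounded open neighborhood of $(\xi,g)$. Choose $x'\in\mathbb A$ with
$\langle\alpha,x-x'\rangle>0$ for all simple roots $\alpha$, and $M\ge1$ with
$\sum_\kappa|P_\kappa|e^{-\langle\kappa,x'\rangle}\le M$ on $\Omega$. The set $X$ of
those $\mu>0$ for which $|d_\mu|\le M$ somewhere on $\Omega$ is finite. Put
$\Pi=\prod_{\mu\in X}d_\mu$. When \eqref{rec} is iterated, no denominator $d_\mu$ occurs
twice in one term, so each $\Pi a_\nu$ is holomorphic and bounded on $\Omega$. Choose $N$
such that
\[
|\Pi a_\nu|\le Ne^{\langle\nu,x'\rangle}\quad\text{on }\Omega
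\]
for $\nu\in X\cup\{0\}$. For all other $\nu>0$ we have $|d_\nu|>M$, so the same bound
follows inductively from \eqref{rec}. Near $x$, the series is thus dominated by a
convergent multiple geometric series.
\end{proof}

For $\mu\in\mathbb Z^n\setminus\{0\}$ let $H_\mu$ be the hyperplane $d_\mu=0$. Its point
closest to the origin is $\mu/2$, so these hyperplanes are distinct and form a locally
finite family. Moreover,
\[
\mathrm wH_\mu=H_{\mathrm w\mu}\quad(\mathrm w\in W),\qquad
s_\mu\xi=\xi-\mu\quad(\xi\in H_\mu).
\]
We call a meromorphic function of $\xi$ \emph{regular along} a hyperplane if that
hyperplane is not contained in its polar set.

The functions $c_v(z)/\Gamma(z)$ and $c_w(z)/\Gamma(2z)$ are entire in $(z,g)$, the second
by the duplication formula. So $C$ has at most simple poles, on $\beta^\perp$ and
$H_{-m\beta}$, where $\beta$ is a positive root and $m\ge1$. In particular, every factor
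of $C$ is regular along $H_\mu$ when $\mu>0$. Together with Proposition~\ref{conv:prp},
this shows that $\psi_\xi$ and $\Phi_\xi$ have at most simple poles, all in the
arrangement
\[
\mathcal H:=\{H_\mu\mid\mu\in\mathbb Z^n\setminus\{0\}\}\cup
\{\beta^\perp\mid\beta\text{ a root}\}.
\]
More precisely, they become locally holomorphic in $(\xi,x,g)$ after multiplication by
the equations of finitely many distinct members of $\mathcal H$.

\section{Rank-one expansion}\label{sec3}

In this section all series are formal, with coefficients meromorphic in $\xi$. Fix $g$
and a simple root $\alpha$, and put
\[
s=s_\alpha,\qquad z=\langle\xi,\alpha\rangle,\qquad
t=\langle\alpha,x\rangle/\langle\alpha,\alpha\rangle .
\]
We separate the contribution of $\alpha$ to $P$ and to $C$:
\[
P=\frac{u(t)}{\langle\alpha,\alpha\rangle}+Q,\qquad
Q:=\sum_{\kappa\notin\mathbb Z\alpha}P_\kappa e^{-\kappa},\qquad
C(\xi)=c_\alpha(\xi)\,\hat C(\xi).
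\]
Here $c_\alpha(\xi)=c(z)$ is the factor of \eqref{C} that belongs to $\alpha$, so that
$\hat C(s\xi)=\hat C(\xi)$. Three types of one-dimensional problem occur. The table lists
them and defines a function $y$ for each; its second row is the case
$(g_S,g_L)=(0,g_M)$ of the first.
\[
\begin{array}{c|l|c|c|c}
\text{type}&\text{occurs for}&u(t)&c&y\\ \hline
\mathrm I&\alpha=e_n,\ \mathrm r=\mathrm{bc},\mathrm t&u_{g_S,g_L}(t)&c_w&e^t+e^{-t}-2\\
\mathrm I&\alpha\ne e_n,\ \mathrm r=\mathrm{bc},\mathrm{cs}&u_{0,g_M}(t)&c_v&e^t+e^{-t}-2\\
\mathrm{II}&\alpha=e_n,\ \mathrm r=\mathrm{cs}&g_Se^{-t}+\frac14e^{-2t}&c_w&e^t\\
\mathrm{III}&\alpha\ne e_n,\ \mathrm r=\mathrm t&4e^{-2t}&c_v&e^t
\end{array}
\]

Let $\mathcal A$ be the algebra generated by $y$ and the exponentials $e^\lambda$ with
$\lambda\in\mathbb R^n$ orthogonal to $\alpha$. The property of the potentials that drives
the proof is that
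\begin{equation}\label{structure}
Q\text{ is a sum of elements of }\mathcal A.
\end{equation}
To see this, write $e^{-\kappa}=e^{-(\kappa+s\kappa)/2}e^{-\langle\kappa,\alpha\rangle t}$
and inspect \eqref{Pbc}--\eqref{Pcs}. In type I the series $Q$ is $s$-invariant, and
$e^{-\kappa}+e^{-s\kappa}\in\mathcal A$. In types II and III every $e^{-\kappa}$ in $Q$ has
$\langle\kappa,\alpha\rangle\le0$, and so lies in $\mathcal A$ itself.

Let $f_z(t)=c(z)e^{zt}(1+\cdots)$ be the solution of $f''-uf=z^2f$ in which the dots stand
for a series in positive powers of $e^{-t}$. For $\nu\in\mathbb Z\alpha$ the recurrence
\eqref{rec} does not involve $Q$. Therefore
\begin{equation}\label{chi}
\chi_\xi:=c_\alpha(\xi)\sum_{m\ge0}a_{m\alpha}(\xi)e^{\xi-m\alpha}
=e^{(\xi+s\xi)/2}f_z(t),
\qquad(L+Q)\chi_\xi=\langle\xi,\xi\rangle\chi_\xi ,
\end{equation}
and $a_{m\alpha}(\xi)$ depends only on $z$. The next proposition records two classical
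properties of the Gauss and Kummer series. A direct verification is in
Appendix~\ref{appA}.

\begin{proposition}[Rank-One Relations]\label{one:prp}
(i) There are rational functions $A$ and $B$, with $B$ even, such that
\[
yf_z=A(z)f_{z+1}+B(z)f_z+A(-z)f_{z-1}.
\]

(ii) For $m\ge1$, the function $c(z)a_{m\alpha}(\xi)+c(-z)$ is regular along
$H_{m\alpha}$.
\end{proposition}

By triangularity, there is a unique expansion
\begin{equation}\label{b}
c_\alpha(\xi)\,\phi_\xi=\sum_{\nu\ge0}b_\nu(\xi)\,\chi_{\xi-\nu},\qquad b_0=1 .
\end{equation}
We set $b_\nu=0$ for $\nu\not\ge0$.

\begin{lemma}[Reflection Symmetry]\label{sym:lem}
(i) For all $\nu\in\mathbb Z^n$ one has $b_{s\nu}(s\xi)=b_\nu(\xi)$.

(ii) If $\mu>0$ is not a multiple of $\alpha$, then
$c_\alpha(\xi)a_\mu(\xi)-c_\alpha(\xi-\mu)b_\mu(\xi)$ is regular along $H_\mu$.
\end{lemma}

\begin{proof}
(i) Multiplication by any $F\in\mathcal A$ is given by a finite sum
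\begin{equation}\label{action}
F\chi_\xi=\sum_{\kappa\in\mathbb R^n}F_\kappa(\xi)\,\chi_{\xi-\kappa},\qquad
F_{s\kappa}(s\xi)=F_\kappa(\xi),
\end{equation}
with coefficients rational in $z$. Indeed, this is clear for $F=e^\lambda$ with
$\lambda\perp\alpha$, it is Proposition~\ref{one:prp}(i) for $F=y$, and it is preserved by
sums and products.

By \eqref{structure}, Eq.~\eqref{action} also holds for $F=Q$, now as an infinite sum. For
by triangularity a term $e^{-\kappa'}$ of $Q$ contributes only to the $Q_\kappa$ with
$\kappa\ge\kappa'$, so each $Q_\kappa$ receives finitely many contributions. Hence the set
$S=\{\kappa\mid Q_\kappa\ne0\}$ consists of vectors $\kappa>0$ and is stable under $s$.

Now apply $L-\langle\xi,\xi\rangle$ to \eqref{b}. In view of \eqref{chi}, this gives
\[
d_\nu(\xi)b_\nu(\xi)=\sum_{\kappa\in S}Q_\kappa(\xi-\nu+\kappa)\,b_{\nu-\kappa}(\xi).
\]
By iteration, for every $\nu\in\mathbb Z^n$,
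\begin{equation}\label{paths}
b_\nu(\xi)=\sum\ \prod_{j=1}^{k}
\frac{Q_{\nu^{(j)}-\nu^{(j-1)}}(\xi-\nu^{(j-1)})}{d_{\nu^{(j)}}(\xi)},
\end{equation}
where the sum is over the finitely many paths $0=\nu^{(0)},\dots,\nu^{(k)}=\nu$ with steps
in $S$. The reflection $s$ maps these paths bijectively to the paths ending at $s\nu$. Each
factor in \eqref{paths} is unchanged when $s$ is applied to both the path and $\xi$. This
proves (i).

(ii) The coefficient of $e^{\xi-\mu}$ in \eqref{b} reads
\[
c_\alpha(\xi)a_\mu(\xi)-c_\alpha(\xi-\mu)b_\mu(\xi)
=\sum_{m\ge1}b_{\mu-m\alpha}(\xi)\,(c_\alpha a_{m\alpha})(\xi-\mu+m\alpha).
\]
By \eqref{paths}, the right side is a finite sum of products of meromorphic functions of
$z$ and factors $1/d_\nu$ with $0<\nu<\mu$. All of these are regular along $H_\mu$, because
$z$ is not constant on $H_\mu$ and $H_\nu\ne H_\mu$.
\end{proof}

\section{Analyticity in the spectral variable}\label{sec4}

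For $\mu\in\mathbb Z^n\setminus\{0\}$, put $\delta_\mu=1$ if $\mu$ is a multiple of a root
and $\delta_\mu=0$ otherwise.

\begin{proposition}[Cancellation of Poles]\label{poles:prp}
For every $\mu>0$, the function $\psi_\xi+\delta_\mu\psi_{s_\mu\xi}$ is regular along
$H_\mu$.
\end{proposition}

\begin{proof}
We first show, by induction along the partial order, that
\[
\Theta_\mu(\xi):=C(\xi)a_\mu(\xi)+\delta_\mu C(s_\mu\xi)
\]
is regular along $H_\mu$. Since $\mu>0$ and $\langle\mu,\mu\rangle>0$, there is a simple
root $\alpha$ with $\langle\mu,\alpha\rangle>0$. We use the notation of Section~\ref{sec3}
for this root; thus $s\mu<\mu$.

If $\mu$ is a multiple of $\alpha$, then
$\Theta_\mu=\hat C(\xi)\bigl(c(z)a_\mu(\xi)+c(-z)\bigr)$ and
Proposition~\ref{one:prp}(ii) applies. Otherwise put
\[
\hat\Theta_\mu(\xi):=\hat C(\xi)b_\mu(\xi)+\delta_\mu\hat C(s_\mu\xi).
\]
The difference $\Theta_\mu(\xi)-c_\alpha(\xi-\mu)\hat\Theta_\mu(\xi)$ equals
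\[
\hat C(\xi)\bigl[c_\alpha(\xi)a_\mu(\xi)-c_\alpha(\xi-\mu)b_\mu(\xi)\bigr]
+\delta_\mu\hat C(s_\mu\xi)\bigl[c_\alpha(s_\mu\xi)-c_\alpha(\xi-\mu)\bigr].
\]
The first term is regular along $H_\mu$ by Lemma~\ref{sym:lem}(ii). So is the second,
because its bracket vanishes on $H_\mu$ and $\hat C$ has only simple poles. Since
$c_\alpha(\xi-\mu)^{\pm1}$ are regular along $H_\mu$ as well, $\Theta_\mu$ is regular along
$H_\mu$ if and only if $\hat\Theta_\mu$ is. On the other hand, Lemma~\ref{sym:lem}(i) and
the $s$-invariance of $\hat C$ give
\[
\hat\Theta_\mu(\xi)=\hat\Theta_{s\mu}(s\xi).
\]
If $s\mu>0$, the claim for $\mu$ is therefore equivalent to the claim for $s\mu$, which
holds by induction. If $s\mu\not>0$, then $b_{s\mu}=0$. Also $\delta_{s\mu}=\delta_\mu=0$ in
this case, as $s$ permutes the positive roots other than $\alpha$. So $\hat\Theta_\mu=0$,
and the induction is complete.

Now evaluate $d_\mu(\xi)(\psi_\xi+\delta_\mu\psi_{s_\mu\xi})$ at a point $\xi\in H_\mu$ that
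lies on no other member of $\mathcal H$. By Proposition~\ref{conv:prp} this can be done
termwise. Since $s_\mu\xi=\xi-\mu$, the result is a series
$\sum_{\nu\ge0}r_\nu e^{\xi-\nu}$. It is a formal eigenfunction of $L$ with eigenvalue
$\langle\xi,\xi\rangle$, so the $r_\nu$ obey the recurrence \eqref{rec}. We have $r_0=0$ and
$r_\mu=0$, because $C$ and $\Theta_\mu$ are regular along $H_\mu$. For every other $\nu$ we
have $d_\nu(\xi)\ne0$. Hence all $r_\nu$ vanish.
\end{proof}

\begin{theorem}[Analyticity; {\cite[Thm.~4]{DE23}}]\label{main:thm}
For each $\mathrm r\in\{\mathrm{bc},\mathrm t,\mathrm{cs}\}$, the wave function
$\Phi^{\mathrm r}_\xi(x;g)$ \eqref{Phi} has a unique analytic extension to all
$(\xi,x,g)\in\mathbb C^n\times\mathbb A^{\mathrm r}\times\mathbb C^3$.
\end{theorem}

\begin{proof}
Fix $(x,g)$. We check that $\Phi_\xi$ is regular along each $H\in\mathcal H$.

If $H=H_\mu$ with $\delta_\mu=0$, then $\psi_\xi$ is regular along every
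$H_{\mathrm w\mu}$. This is Proposition~\ref{poles:prp} when $\mathrm w\mu>0$, and otherwise
neither $C$ nor $\phi_\xi$ has a pole there. So each term of \eqref{Phi} is regular along
$H$.

If $H=H_\mu$ with $\delta_\mu=1$, we pair $\mathrm w$ with
$\mathrm ws_\mu=s_{\mathrm w\mu}\mathrm w$ to get
\[
\Phi_\xi=\sum_{\mathrm w\in W,\ \mathrm w\mu>0}
\bigl(\psi_{\mathrm w\xi}+\psi_{s_{\mathrm w\mu}\mathrm w\xi}\bigr).
\]
Each pair is regular along $H$ by Proposition~\ref{poles:prp}.

If $H=\beta^\perp$, then $\langle\xi,\beta\rangle\Phi_\xi$ is regular along $H$ and odd
under $s_\beta$. Thus it vanishes on $H$.

By Section~\ref{sec2}, near any point of $\mathbb C^n\times\mathbb A\times\mathbb C^3$ the
function $\Phi$ is a holomorphic function of $(\xi,x,g)$ divided by the equations of
finitely many distinct $H\in\mathcal H$. We have shown that the numerator vanishes on each
of these hyperplanes for all $g$ and all real $x$, hence also for complex $x$. It is
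therefore divisible by the denominator. The extension is unique by continuity.
\end{proof}

When $\delta_\mu=0$, the function $C$ does not vanish identically on $H_\mu$. So
Proposition~\ref{poles:prp} also shows that $\phi_\xi$ has poles only where $2\xi_j$ or
$\xi_j\pm\xi_k$ ($j<k$) is a positive integer. This is the regularity domain of
\cite[Cor.~2.10]{O88} and \cite[Prp.~1]{DE23}.

\section{Difference equations in the spectral variable}\label{sec5}

The dual difference equations played no role above, but they too follow from
Lemma~\ref{sym:lem} and Proposition~\ref{poles:prp}. To state them, let
$v(z)=c_v(z)/c_v(z+1)$ and $w(z)=c_w(z)/c_w(z+1)$, that is,
\[
v(z)=\begin{cases}\frac{g_M+z}{z}&(\mathrm{bc},\mathrm{cs}),\\[.5ex]
\frac1z&(\mathrm t),\end{cases}
\qquad
w(z)=\begin{cases}
\frac{(g_S+2g_L+2z)(g_S+1+2z)}{2z(2z+1)}&(\mathrm{bc},\mathrm t),\\[.5ex]
\frac{\frac12+g_S+z}{2z(2z+1)}&(\mathrm{cs}).\end{cases}
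\]
For $J\subset K\subset[n]:=\{1,\dots,n\}$ and signs $\epsilon\in\{\pm1\}^J$, write
$\eta_j=\epsilon_j\xi_j$ and
\begin{align*}
Z^{\pm}_{\epsilon J,K}:={}&\prod_{j\in J}w(\eta_j)
\prod_{j\in J,\ k\in K\setminus J}v(\eta_j+\xi_k)\,v(\eta_j-\xi_k)\\
&\times\prod_{j,j'\in J,\ j<j'}v(\eta_j+\eta_{j'})\,
v\bigl(\pm(\eta_j+\eta_{j'}+1)\bigr).
\end{align*}
The coefficients of the difference equations are built from
\[
V_{\epsilon J}:=Z^+_{\epsilon J,[n]},\qquad
U_{K,p}:=(-1)^p\sum_{I\subset K,\ |I|=p}\ \sum_{\epsilon\in\{\pm1\}^I}Z^-_{\epsilon I,K}.
\]
For $1\le\ell\le n$, let $E_\ell(x)$ be the $\ell$th elementary symmetric function of the
quantities $4\sinh^2(x_j/2)$ if $\mathrm r=\mathrm{bc}$, and of the $e^{x_j}$ if
$\mathrm r=\mathrm{cs}$. If $\mathrm r=\mathrm t$, let $E_\ell=e^{x_1+\dots+x_\ell}$ for
$\ell<n$ and $E_n=4e^{x_1+\dots+x_{n-1}}\sinh^2(x_n/2)$.

\begin{theorem}[Difference Equations; {\cite[Thm.~2]{DE15}, \cite[Thm.~3]{DE23}}]
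\label{diff:thm}
For $1\le\ell\le n$ and $(x,g)\in\mathbb A\times\mathbb C^3$, one has the following
identity of meromorphic functions of $\xi$:
\[
\sum_{J\subset[n],\ |J|\le\ell}\ \sum_{\epsilon\in\{\pm1\}^J}
U_{[n]\setminus J,\,\ell-|J|}(\xi)\,V_{\epsilon J}(\xi)\,
\Phi_{\xi+\sum_{j\in J}\epsilon_je_j}=E_\ell\,\Phi_\xi .
\]
The same identity holds with $\psi$ in place of $\Phi$.
\end{theorem}

The proof is given in Appendix~\ref{appB}.

\appendix

\section{Proof of Proposition \ref{one:prp}}\label{appA}

\subsection{Hypergeometric series}
Define $h(t)$, a constant $\rho$, and a polynomial $\tau$ by
\[
\begin{array}{c|c|c|c}
\text{type}&h(t)&\rho&\tau(z)\\ \hline
\mathrm I&\coth^{g_L}(t/2)&\frac12g_S+g_L&2(g_S-1+2z)\\
\mathrm{II}&\exp(-\frac12e^{-t})&\frac12+g_S&1\\
\mathrm{III}&\exp(-2e^{-t})&\frac12&4
\end{array}
\]
and put $p(z)=(\rho-z)\tau(z)$. The logarithmic $t$-derivative $\Lambda$ of $hy^z$ equals
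$z\coth(t/2)-g_L/\sinh t$, $z+\frac12e^{-t}$ and $z+2e^{-t}$, respectively. In each case
$\Lambda'+\Lambda^2-u=z^2-p(z)/y$, which says that
\[
(\partial_t^2-u)(hy^z)=z^2hy^z-p(z)hy^{z-1}.
\]
Moreover $hy^z=e^{zt}(1+\cdots)$, with coefficients polynomial in $z$. Consequently
\begin{equation}\label{series}
f_z=c(z)\sum_{k\ge0}\gamma_k(z)\,hy^{z-k},\qquad
\gamma_k(z)=\frac{p(z)p(z-1)\cdots p(z-k+1)}{k!\,(1-2z)_k},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. The duplication formula and the functional equation of
the gamma function give
\begin{equation}\label{q}
c(z)=\Gamma(2z)q(z),\qquad q\text{ entire},\qquad q(z-1)=(\rho+z-1)\tau(z)q(z).
\end{equation}

\subsection{Three-term recurrence}
Take $A(z)=c(z)/c(z+1)$. By \eqref{q},
\[
A(z)=\frac{(\rho+z)\tau(z+1)}{2z(2z+1)},\qquad
A(-z)A(z-1)=\frac{p(z)p(1-z)}{2z(2z-1)^2(2z-2)}.
\]
In view of \eqref{series}, part (i) amounts to
\[
\gamma_k(z)=\gamma_k(z+1)+B(z)\gamma_{k-1}(z)+A(-z)A(z-1)\gamma_{k-2}(z-1)
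\qquad(k\ge1),
\]
with $\gamma_{-1}=0$. After division by $\gamma_{k-1}(z)$ this becomes
\[
B(z)=\frac{p(z+1-k)}{k(k-2z)}-\frac{p(1+z)}{2z(2z+1)}\,\frac{k-1-2z}{k}
-\frac{p(1-z)}{2z(2z-1)}\,\frac{k-1}{k-2z}.
\]
As a rational function of $k$, the right side has zero residues at $k=0$ and $k=2z$. It is
bounded at infinity, since $\deg p\le2$. So it is independent of $k$, and we may use it to
define $B$. Letting $k\to\infty$ gives
\[
B(z)=\tfrac12p''-\frac{p(1+z)}{2z(2z+1)}-\frac{p(1-z)}{2z(2z-1)},
\]
which is even in $z$. This proves (i).

\subsection{Residues}
Put $k=m\langle\alpha,\alpha\rangle$. Then $H_{m\alpha}$ is given by $2z=k$, and
$c(z)a_{m\alpha}(\xi)$ is the coefficient of $e^{(z-k)t}$ in $f_z$. The terms of
\eqref{series} with index less than $k$ are regular at $2z=k$, so this coefficient has the
same polar part as $c(z)\gamma_k(z)$. With respect to the variable $2z$, the simple poles of
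$c(z)\gamma_k(z)$ and $c(-z)$ at $z=k/2$ have the residues
\[
\frac{(-1)^k}{k!}\,q(z)\prod_{j=0}^{k-1}(\rho-z+j)\tau(z-j)
\qquad\text{and}\qquad-\frac{(-1)^k}{k!}\,q(z-k).
\]
By \eqref{q}, $q(z-k)=q(z)\prod_{j=0}^{k-1}(\rho+z-1-j)\tau(z-j)$. As $2z=k$, the
substitution $j\mapsto k-1-j$ turns the factors $\rho+z-1-j$ into $\rho-z+j$. So the two
residues cancel, which proves (ii).

\section{Proof of Theorem \ref{diff:thm}}\label{appB}

By continuity we may take $g$ generic, so that $C$ does not vanish identically on any
$H_\mu$. Put $\omega_k=e_1+\dots+e_k$. All exponents of $E_\ell$ are $\le\omega_\ell$, so by
triangularity there is a unique formal expansion
\begin{equation}\label{D}
E_\ell\,\psi_\xi=\sum_{\nu\le\omega_\ell}D_\nu(\xi)\,\psi_{\xi+\nu}.
\end{equation}
We set $D_\nu=0$ for all other $\nu$.

\subsection{Hyperoctahedral symmetry}
Fix a simple root $\alpha$ and let $T_\nu$ be the shift $\xi\mapsto\xi+\nu$. Consider the
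formal operators $\sum_{\nu\in\mathbb Z^n}M_\nu(\xi)T_\nu$ whose support is bounded above
and which satisfy $M_{s\nu}(s\xi)=M_\nu(\xi)$. They form a ring. By Lemma~\ref{sym:lem}(i)
this ring contains
\[
\mathcal B=\hat C\Bigl(1+\sum_{\nu>0}b_\nu T_{-\nu}\Bigr),
\]
and it contains $\mathcal B^{-1}$ by the geometric series. Eq.~\eqref{b} says that
$\psi=\mathcal B\chi$.

Furthermore $E_\ell\in\mathcal A$: in type I it is $s$-invariant, and in types II and III its
exponents $\lambda$ satisfy $\langle\lambda,\alpha\rangle\ge0$. By \eqref{action},
$E_\ell\chi=\mathcal E\chi$ for some $\mathcal E$ in the ring. Hence
$E_\ell\psi=\mathcal B\mathcal E\mathcal B^{-1}\psi$. As $\alpha$ was arbitrary,
\begin{equation}\label{Dsym}
D_{\mathrm w\nu}(\mathrm w\xi)=D_\nu(\xi)\qquad(\mathrm w\in W).
\end{equation}

If $D_\nu\ne0$, then $\mathrm w\nu\le\omega_\ell$ for all $\mathrm w$, so $\nu\in W\omega_k$
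for some $0\le k\le\ell$. Thus \eqref{D} is a finite sum of convergent series, and by
\eqref{Dsym} it also holds for $\Phi$. It remains to prove that
\begin{equation}\label{goal}
D_{\omega_k}=V_{+[k]}\,U_{[n]\setminus[k],\,\ell-k}\qquad(0\le k\le\ell),
\end{equation}
where $+$ means that all signs are $1$. We use induction on $n$, and include the trivial
case $\ell=0$ by setting $E_0=1$.

\subsection{The coefficients with $k\ge1$}
In \eqref{D}, keep only the terms $e^{\xi+\lambda}$ with $\lambda_1=\dots=\lambda_k=1$. This
reduces $E_\ell$ to $e^{\omega_k}$ times the function $E_{\ell-k}$ of the last $n-k$
particles. On the right, only the $\nu$ with $\nu_1=\dots=\nu_k=1$ contribute. Of each
Harish-Chandra series there remain the coefficients $a_\kappa$ with
$\kappa_1=\dots=\kappa_k=0$, and by \eqref{rec} these are the coefficients for the last
$n-k$ particles. Comparison with the expansion \eqref{D} for those particles gives, by the
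induction hypothesis,
\[
D_{\omega_k}(\xi)=\frac{C(\xi)}{C(\xi+\omega_k)}\,U_{[n]\setminus[k],\,\ell-k}(\xi).
\]
The quotient equals $V_{+[k]}$, by the definition of $v$ and $w$.

\subsection{The coefficient with $k=0$}
We compare $D_0$ and $U:=U_{[n],\ell}$ through their poles and their limits at infinity.

Let $\CT$ denote the coefficient of $e^0$. The operator $L$ is symmetric for the pairing
$(f,f')\mapsto\CT(ff')$. So for generic $\xi$, the number
$\CT(\phi_{\xi+\nu'}\phi_{-\xi-\nu})$ is $0$ if $\nu'\ne\nu$, and it is clearly $1$ if
$\nu'=\nu$. It follows that
\begin{equation}\label{CT}
G_\nu(\xi):=\CT(E_\ell\,\phi_\xi\,\phi_{-\xi-\nu})=D_\nu(\xi)\,C(\xi+\nu)/C(\xi).
\end{equation}
In particular $D_0=G_0$ is rational, with at most simple poles on the $H_\mu$. Write
$\Res_\mu f=(d_\mu f)|_{H_\mu}$. For $\mu>0$, the proof of Proposition~\ref{poles:prp} gives
the termwise identity
\[
C(\xi)\Res_\mu\phi_\xi=-\delta_\mu\bigl(\Res_\mu C(s_\mu\xi)\bigr)\phi_{\xi-\mu},
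\]
while $\phi_{-\xi}$ is regular along $H_\mu$. Using \eqref{CT} and \eqref{Dsym}, we find on
$H_\mu$
\[
C(\xi)\Res_\mu D_0=-\delta_\mu\Res_\mu\bigl(C(s_\mu\xi)G_\mu(s_\mu\xi)\bigr)
=-\delta_\mu C(\xi)\Res_\mu D_{-\mu}.
\]
By \eqref{Dsym}, the relation $\Res_\mu D_0=-\delta_\mu\Res_\mu D_{-\mu}$ extends to all
$\mu\ne0$. So, up to the action of $W$, the only poles of $D_0$ lie on $H_{-\omega_1}$ and
(if $n\ge2$) on $H_{-\omega_2}$, and $D_0+D_{\omega_k}$ is regular along $H_{-\omega_k}$ for
$k=1,2$.

The same is true of $U$. This function is $W$-invariant and has only simple poles. Those on
the hyperplanes $\beta^\perp$ are removable by symmetry. The others are $W$-conjugate to
$H_{-\omega_1}=\{2\xi_1=-1\}$ or $H_{-\omega_2}=\{\xi_1+\xi_2=-1\}$. A term
$Z^-_{\epsilon I,[n]}$ can be singular on $H_{-\omega_k}$ only if $[k]\subset I$ and
$\epsilon_1=\dots=\epsilon_k=1$. On this hyperplane the numbers $-\xi_j-1$ ($j\le k$) are a
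permutation of the $\xi_j$ ($j\le k$). Hence, for $i\in I\setminus[k]$,
\[
\prod_{j\le k}v(\xi_j+\eta_i)\,v(-\xi_j-\eta_i-1)
=\prod_{j\le k}v(\xi_j+\xi_i)\,v(\xi_j-\xi_i).
\]
For $k=2$, moreover, $v(-\xi_1-\xi_2-1)$ and $v(\xi_1+\xi_2+1)$ have opposite residues. So
the term has the same residue as
$(-1)^{k-1}V_{+[k]}Z^-_{\epsilon(I\setminus[k]),[n]\setminus[k]}$. Summing, and using
\eqref{goal} for $k\ge1$, we see that $U+D_{\omega_k}$ is regular along $H_{-\omega_k}$.
(If $k>\ell$, there are no singular terms and $D_{\omega_k}=0$.) Therefore $D_0-U$ is a
polynomial.

Finally, let $\xi\to\infty$ along a generic ray. Then $a_\nu(\pm\xi)\to0$ for $\nu>0$, so
$D_0\to\CT(E_\ell)$. If $\mathrm r=\mathrm{bc}$, or if $\mathrm r=\mathrm t$ and $n=1$, every
$Z^-_{\epsilon I,[n]}$ tends to $1$, and $U\to(-2)^\ell\binom n\ell=\CT(E_\ell)$. In the
remaining cases every term of $U$ tends to $0$, and $\CT(E_\ell)=0$. Thus $D_0=U$, which
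completes the proof of \eqref{goal}.

\end{document}
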